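\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dep}{\operatorname{depth}}
\newcommand{\cR}{\mathcal R}

\title{On the Sparsest Graphs of Bounded Diameter under Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1964, Murty and Vijayan asked how few edges an $n$-vertex graph of diameter at most $d$ can have if its diameter must remain at most $D$ after any $s$ edges are deleted. Work on this network design problem has concentrated on a single failure, on small diameters, and on variants in which only the connectivity is prescribed.

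We solve the problem asymptotically for any fixed number $s\ge 2$ of failures and all fixed $d$ and $D$. The minimum is $(\gamma+o(1))n$, where $\gamma=\gamma(d,D,s)$ is a rational number given by a short explicit recursion. For example, keeping the diameter at most $8$ under $s$ failures takes $\big(\frac{s+1}{2}+\frac{1}{s^2+2s+3}+o(1)\big)n$ edges. The bound is attained by explicit graphs in which all but boundedly many vertices have degree $s+1$.
\end{abstract}

\section{Introduction}

Given integers $2\le d\le D$ and $s\ge1$, call a graph $G$ a \emph{$(d,D,s)$-network} if $G$ has diameter at most $d$, and $G-F$ has diameter at most $D$ for every set $F$ of at most $s$ edges. If $G$ models a communication network, then $d$ bounds the delay in normal operation, $D$ bounds the delay while $s$ links are down, and the number of edges measures the cost. Background on this and related notions of vulnerability can be found in Chapter~IV of Bollob\'as's book~\cite{BolBook} and in the survey of Bermond, Bond, Paoli and Peyrat~\cite{BBPP}.

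Write $f(n;d,D,s)$ for the least number of edges in a $(d,D,s)$-network on $n$ vertices. The following problem, like its counterpart for vertex failures, goes back to Murty and Vijayan~\cite{MV}.

\begin{prob}[Murty--Vijayan, '64]\label{prob:main}
Determine $f(n;d,D,s)$.
\end{prob}

The case $d=D=2$ is well understood. Murty~\cite{Murty} proved that $f(n;2,2,s)=\binom n2-\binom{n-s-1}{2}$ once $n\ge\frac{3+\sqrt5}{2}(s+1)$, and Bollob\'as and Erd\H{o}s~\cite{BE} found the asymptotics for smaller $n$. For larger diameters, the case of a single failure was studied by Bollob\'as~\cite{Bol68}. The diagonal case $d=D$ corresponds to the \emph{edge persistence} of Boesch, Harary and Kabell~\cite{BHK}, and Caccetta~\cite{Cac} considered the resulting extremal problem. Faudree, Gould and Powell~\cite{FGP} studied the stronger requirement that any two vertices be joined by $s+1$ short disjoint paths.

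A $(d,D,s)$-network has minimum degree at least $s+1$, so it has at least $(s+1)n/2$ edges. The sparsest graphs with given diameter and given minimum degree or connectivity were investigated by Bondy and Murty~\cite{BM}, by Bollob\'as and Harary~\cite{BH}, and by Bollob\'as~\cite{Bol76}. Bounds of that kind do not depend on $D$. To the best of our knowledge, the leading coefficient of $f(n;d,D,s)$ for general $d$ and $D$ was not known for any $s\ge2$.

Our main result determines it. In view of Murty's theorem we may assume that $D\ge3$. Put
\begin{equation}\label{eq:param}
k=s+1,\qquad h=\lfloor D/2\rfloor,\qquad \rho=\min\{\lfloor d/2\rfloor,\ D-h-1\},\qquad
m=\begin{cases}s&\text{if $D$ is even,}\\ \lfloor s/2\rfloor+1&\text{if $D$ is odd.}\end{cases}
\end{equation}
For integers $j\ge1$ and $\beta\le h$, define $y(j,\beta)$ by downward induction on $j$. Set $y(j,\beta)=0$ if $j>\rho$ or $\beta<j$. If $\rho=h$, set $y(h,h)=1/m$. For $j\le\min\{\rho,h-1\}$, set
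\begin{equation}\label{eq:rec}
\begin{gathered}
A_j=1+(m-2)\,y(j+1,h-1)+(k-m)\,y(j+1,h),\\
y(j,j)=A_j/2,\qquad\qquad y(j,\beta)=A_j+y(j+1,\beta-1)\quad\text{for } j<\beta\le h.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:main}
Fix $s\ge2$, $D\ge3$ and $2\le d\le D$. Let $N=y(1,h)$ and $\gamma=\frac{s+1}{2}+\frac1{2N}$. Then
\[
\gamma n-O\big(n^{1-1/(D+2)}\big)\ \le\ f(n;d,D,s)\ \le\ \gamma n+O(1).
\]
\end{thm}

\noindent In the diagonal case $d=D$, the first values of $\gamma$ are as follows.
\[
\begin{array}{c|cccccc}
 & D=3&D=4&D=5&D=6&D=7&D=8\\ \hline
s=2& 5/2&2&11/6&17/10&43/26&35/22\\
s=3& 3&5/2&9/4&13/6&25/12&37/18\\
s=4& 4&3&14/5&37/14&31/12&137/54
\end{array}
\]
At the other extreme, for $D\ge4\lfloor d/2\rfloor$ the recursion gives $N=1+s+\dots+s^{\lfloor d/2\rfloor-1}$, which is the Moore-type count that follows from the minimum degree alone.

The number $N$ has a simple meaning. In a sparse graph of bounded diameter, most pairs of vertices communicate through vertices of large degree, and $N$ is the average number of vertices that one edge at such a vertex can serve. The lower bound makes this precise by discharging, and it uses only pairs of vertices that are far apart once the vertices of large degree are removed.

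The construction is the harder part, because it must also handle nearby pairs. For these, one failure can damage both vertices at once, and no edges are available for repairs. We give every vertex $s+1$ edge-disjoint routes to a central vertex, and we arrange that whenever failures count twice, two surviving routes merge before they reach the centre. For odd $s$, the routes of our basic graph form independent spanning trees in the sense of~\cite{IR,ZI}. They are obtained by connecting each vertex separately to each of several disjoint trees, a device also used in~\cite[Section~3]{DFKPY}.

\section{Preliminaries}

\subsection{Notation}
Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, and $\deg(v)$ for the degree of $v$. The length of a walk is its number of edges. A walk is \emph{non-backtracking} if it never uses the same edge twice in succession. If $M$ is a perfect matching, then $M(c)$ denotes the partner of $c$.

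The parameters $d,D,s$ are fixed as in Theorem~\ref{thm:main}, and implicit constants may depend on them. The symbols $k,h,\rho,m,N,\gamma$ keep their meanings throughout. Note that $2\le m\le k-1$ and $1\le\rho\le h$.

\subsection{Properties of the recursion}

\begin{lem}\label{lem:mono}
The numbers $y(j,\beta)$ are non-negative, non-decreasing in $\beta$, and at most $N$. Moreover, $\gamma\le k$.
\end{lem}
\begin{proof}
The first two assertions follow from~\eqref{eq:rec} by downward induction on $j$. For $j<\rho$ we have $y(j,h)\ge A_j\ge y(j+1,h)$, as $k-m\ge1$. This gives the third. Finally, $N\ge1$ if $h\ge2$ and $N=1/m$ if $h=1$, so $\gamma\le(k+m)/2\le k$.
\end{proof}

\subsection{Matchings and intervals}
The construction needs two elementary facts.

\begin{lem}\label{lem:factor}
Let $\mu\ge2$, let $M$ be a perfect matching of $K_{2\mu}$, and let $S$ contain exactly one end of each edge of $M$. Then $K_{2\mu}$ decomposes into $2\mu-1$ perfect matchings, one of which is $M$, so that $\mu$ of the others together cover all edges inside $S$ and all edges inside its complement.
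\end{lem}
\begin{proof}
Write $S=\{c_i:i\in\mathbb Z_\mu\}$ and $c_i'=M(c_i)$. For each $t\in\mathbb Z_\mu$, take the edges $c_ic_j$ and $c'_{i+1}c'_{j+1}$ with $i\neq j$ and $i+j=t$, together with the edges $c_ic'_{i+1}$ with $2i=t$. This gives $\mu$ disjoint perfect matchings with the covering property. The remaining edges form the matchings $\{c_ic'_{i+\delta}:i\in\mathbb Z_\mu\}$ with $\delta\ne1$, and $\delta=0$ gives $M$.
\end{proof}

\begin{lem}\label{lem:intervals}
For $i\in\mathbb Z_{2m}$, consider the interval $I_i=\{i,i+1,\dots,i+m-1\}\subseteq\mathbb Z_{2m}$.
\begin{enumerate}[label=(\alph*)]
\item Every $m$-element subset of $\mathbb Z_{2m}\setminus\{c,c+m\}$ is a system of distinct representatives for the $m$ intervals containing $c$.
\item Any family of at most $m$ distinct intervals other than $I_i$ has distinct representatives outside $I_i$.
\end{enumerate}
\end{lem}
\begin{proof}
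(a) Assume that $c=0$, and write the elements of the subset as non-zero integers in $[-(m-1),m-1]$. The $t$-th largest positive element is at most $m-t$, so it lies in $I_{-(t-1)}$. The $t$-th smallest negative element is at least $-(m-t)$, so it lies in $I_{-(m-t)}$. These $m$ intervals are distinct.

(b) Assume that $i=0$, so that the family consists of intervals $I_\delta$ with $1\le\delta\le 2m-1$. Represent the interval with the $t$-th smallest $\delta\le m$ by $m+t-1$, and the interval with the $t$-th largest $\delta>m$ by $2m-t$.
\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

Let $Z$ be a non-empty set of vertices of a connected graph $G$. The \emph{depth} of a vertex is its distance from $Z$. An \emph{upper} or \emph{lower} neighbour of $v$ is a neighbour of depth $\dep(v)-1$ or $\dep(v)+1$, respectively.

For $v\notin Z$ and a neighbour $u$ of $v$, let $\lambda(v,u)$ be the least length of a non-backtracking walk from $v$ to $Z$ whose first edge is $vu$, or $\infty$ if there is none. Thus $\lambda(v,u)=1$ if $u\in Z$, and otherwise
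\begin{equation}\label{eq:nb}
\lambda(v,u)=1+\min\{\lambda(u,w): uw\in E(G),\ w\ne v\}.
\end{equation}
Let $\lambda_0(v)\le\lambda_1(v)\le\cdots$ be the values $\lambda(v,u)$, listed with multiplicity. We have $\lambda(v,u)\ge\dep(v)$, with equality exactly when $u$ is an upper neighbour. In particular, $\lambda_0(v)=\dep(v)$.

\begin{defn}
The set $Z$ is a \emph{core} of $G$ if every $v\notin Z$ satisfies $\deg(v)\ge k$, $\dep(v)\le\rho$ and $\lambda_{m-1}(v)\le h$.
\end{defn}

We first show that a small core forces many edges.

\begin{lem}\label{lem:core}
If $Z$ is a core of an $n$-vertex graph $G$, then $e(G)\ge\gamma(n-|Z|)$.
\end{lem}
\begin{proof}
Process the vertices outside $Z$ in order of decreasing depth. Vertex $v$ starts with charge $1-N(\deg(v)-k)$, adds what it has received from its lower neighbours, and divides the total $\tau(v)$ equally among its upper neighbours. Let $\sigma(v)$ be the amount that each of them receives. We claim that
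\begin{equation}\label{eq:share}
\sigma(v)\le y(\dep(v),\lambda_1(v)).
\end{equation}
The right-hand side is defined, since $\lambda_1(v)\le\lambda_{m-1}(v)\le h$.

Let $j=\dep(v)$ and $\beta=\lambda_1(v)$. If $j=h$, then $v$ has no lower neighbours and at least $m$ upper ones, so $\sigma(v)\le1/m$, as required.

Suppose that $j<h$. If $u$ is a lower neighbour of $v$, then $\lambda(u,v)=\lambda_0(u)$, so~\eqref{eq:nb} gives $\lambda(v,u)=\lambda_1(u)+1$. By induction, $v$ receives at most $y(j+1,\lambda(v,u)-1)$ from $u$. Order the edges at $v$ by their values of $\lambda$, and apply Lemma~\ref{lem:mono}. The first edge brings no charge, and the second brings at most $y(j+1,\beta-1)$. Each of the next $m-2$ brings at most $y(j+1,h-1)$, and each of the next $k-m$ brings at most $y(j+1,h)$. Each of the remaining $\deg(v)-k$ edges brings at most $N$. Hence
\[
\tau(v)\le A_j+y(j+1,\beta-1).
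\]
If $\beta>j$, then $v$ has one upper neighbour, and this is~\eqref{eq:share}. If $\beta=j$, then $v$ has at least two upper neighbours and $y(j+1,\beta-1)=0$, so $\sigma(v)\le A_j/2$. This proves the claim.

All the charge ends up in $Z$, and each edge entering $Z$ carries at most $N$. If there are $e_Z$ such edges, then
\[
n-|Z|-N\sum_{v\notin Z}(\deg(v)-k)\le Ne_Z.
\]
Therefore $2e(G)\ge e_Z+\sum_{v\notin Z}\deg(v)\ge(k+1/N)(n-|Z|)$.
\end{proof}

It remains to find a small core. As is customary in diameter problems (see~\cite[Chapter~IV]{BolBook}), we start with the vertices of large degree.

\begin{proof}[Proof of the lower bound]
Let $G$ be a $(d,D,s)$-network on $n$ vertices, with $n$ large. Its minimum degree is at least $k$. Since $\gamma\le k$, we may assume that $e(G)\le kn$. Put $\Delta=n^{1/(D+2)}$ and $L=2\Delta^D$, and let $Z$ be the set of vertices of degree greater than $\Delta$. Then $|Z|\le2kn/\Delta$. Also $Z\ne\emptyset$, as otherwise the bound on the diameter would give $n\le L$.

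Call two vertices outside $Z$ \emph{far} if their distance in $G-Z$ exceeds $D$. Every vertex outside $Z$ is far from all but at most $L$ vertices outside $Z$. For far $u$ and $v$ we have
\begin{equation}\label{eq:far}
\lambda_0(u)+\lambda_0(v)\le d,\qquad\qquad \lambda_i(u)+\lambda_{s-i}(v)\le D\quad(0\le i\le s).
\end{equation}
Indeed, delete the $i$ edges at $u$ and the $s-i$ edges at $v$ with the smallest values of $\lambda$. A $u$--$v$ path of length at most $D$ remains, and it must meet $Z$. It takes at least $\lambda_i(u)$ steps to reach $Z$, and at least $\lambda_{s-i}(v)$ steps after leaving $Z$ for the last time. The first inequality follows in the same way, with no deletions.

We show that all but at most $\Delta L$ vertices $v\notin Z$ satisfy $\lambda_{m-1}(v)\le h$. If $D$ is odd, then by~\eqref{eq:far} with $i=\lfloor s/2\rfloor$ no two exceptions are far, so there are at most $L$ of them. Suppose that $D=2h$, and let $X=\{u\notin Z:\lambda_1(u)\ge h\}$. If $|X|>L$, then every $v\notin Z$ is far from a vertex of $X$, so $\lambda_{s-1}(v)\le h$. If $|X|\le L$, then at most $\Delta L$ vertices have a neighbour in $X$. By~\eqref{eq:nb}, every other $v\notin Z$ has $\lambda(v,u)\le h$ for all its neighbours $u$.

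Next, let $Y$ be the set of vertices of depth greater than $\rho$. Suppose first that $|Y|\le L$. Add $Y$ and the exceptions above to $Z$. This increases no depth and no value of $\lambda$, so it produces a core. Its size is $O(n/\Delta+\Delta L)=O(n^{1-1/(D+2)})$, and Lemma~\ref{lem:core} finishes the proof.

Suppose now that $|Y|>L$. The first inequality in~\eqref{eq:far} forces $\rho<\lfloor d/2\rfloor$, so $D=2h$ and $\rho=h-1$. Every $v\notin Z$ is far from a vertex of depth at least $h$, and therefore $\lambda_s(v)\le h$. A walk of length at most $h$ that ends in $Z$ avoids $Y$ after its first vertex. It follows that every vertex of $Y$ has at least $k$ neighbours outside $Y$, and that $Z$ is a core of $G-Y$ (the proof of Lemma~\ref{lem:core} needs only finite depths, not connectivity). Hence
\[
e(G)\ge k|Y|+\gamma(n-|Y|-|Z|)\ge\gamma(n-|Z|).\qedhere
\]
\end{proof}

\section{Extremal networks: Proof of the upper bound in Theorem~\ref{thm:main}}

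The case $D=3$ has a short separate proof, given at the end. Until then we assume that $D\ge4$, so $h\ge2$.

\paragraph{Proof outline.}
We build a graph with core $\{z\}$ that attains equality in Lemma~\ref{lem:core}. Every other vertex gets $k$ edge-disjoint routes to $z$ of length at most $h+1$, of which $m$ have length at most $h$. This would suffice if no failed edge could lie on routes of two different vertices. We therefore colour the routes so that, for any two vertices, a single route is involved in all overlaps between different colours (Lemma~\ref{lem:overlap}). Overlaps within a colour create shortcuts, and so they are harmless. In the remaining tight cases we find two intact routes that meet before $z$, which saves two steps. When $\rho=h$, the vertices of depth $h$ are added afterwards.

\subsection{The basic graph}\label{sec:basic}

Put $r=\min\{\rho,h-1\}$ and $\mu=\lfloor s/2\rfloor+1$, and let $C$ be a set of $2\mu$ \emph{colours}. Note that $2\mu-1\ge s$, with equality when $s$ is odd. A \emph{row} is a set $x=\{x_c:c\in C\}$ of vertices of equal depth, where $x_c$ has colour $c$.

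Rows are grouped into \emph{blocks}. Each block comes with $s$ pairwise disjoint perfect matchings on $C$, called its \emph{labels}. Each row of the block has a \emph{type} $(j,\beta)$, where $j\le r$ is its depth and $j\le\beta\le h$, and it assigns a \emph{budget} to every label. One label, its \emph{leading label}, has budget $\beta$; another $m-2$ labels have budget $h$; and the remaining $k-m$ have budget $h+1$. Choices that we do not specify are arbitrary.

A block is grown from its first row, whose vertices are its \emph{roots}. For every row $x$ of the block, of depth $j$ say, and every label $M$ whose budget $t$ at $x$ exceeds $j$, we do the following.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $t=j+1$ or $j=r$, join $x_c$ to $x_{M(c)}$ for every $c$.
\item\label{G2} If $t=j+2$ and $j<r$, then for every pair $\{c,c'\}\in M$ add a vertex of depth $j+1$ adjacent to $x_c$ and $x_{c'}$. We call these $\mu$ vertices a \emph{batch} of \emph{junctions}. They are \emph{attached} to the block but do not belong to it, and they are uncoloured for now.
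\item\label{G3} If $t\ge j+3$ and $j<r$, add to the block a row $x'$ of type $(j+1,t-1)$ with leading label $M$, and join $x_c$ to $x'_c$ for every $c$.
\end{enumerate}
All edges created in this way are \emph{edges of the block}.

Start with a vertex $z$, join it to a row of type $(1,h)$, and grow a block from this row. Then, for $j=2,\dots,r$ in turn, proceed as follows. Take two copies of the current graph that share only $z$. Consider a batch of depth $j$ in the first copy, created for the label $M$, together with its twin in the second copy. Choose $S\subseteq C$ containing one colour from each pair of $M$. For $c\in S$, give the junction of the pair $\{c,M(c)\}$ colour $c$ in the first copy, and colour $M(c)$ in the second. The two batches now form a row. Give it type $(j,j)$ and leading label $M$, and grow a new block from it. The two copies are called the \emph{sides} of this block. Do this for every batch of depth $j$; all new batches have greater depth.

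We take the labels of the new block from Lemma~\ref{lem:factor}. If $s$ and $D$ are both odd, then $k-m=\mu$, and we choose the budgets so that
\begin{equation}\label{eq:sides}
\text{any two roots on the same side are matched by a label of budget $h+1$ at the first row.}
\end{equation}

Let $G_0$ be the union of any number of copies of the resulting graph, sharing only $z$. It is a simple graph, and depth equals distance from $z$. Every vertex other than $z$ belongs to exactly one row and has degree $k$.

The \emph{parent} of a vertex is its upper neighbour of the same colour, or $z$ if it has depth one. Only junctions have another upper neighbour, which we call the \emph{second parent}. Following parents from $v$ to $z$ gives a path, the \emph{stem} of $v$.

\subsection{Routes}

Let $v=x_p$ be a vertex of colour $p$. Its \emph{route} $P_p(v)$ of colour $p$ is its stem. For each label $M$ of its block it also has a route $P_c(v)$ of colour $c=M(p)$, defined as follows.
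\begin{itemize}
\item If $v$ is a junction and $M$ is its leading label, go to the second parent of $v$ and follow its stem.
\item If \ref{G1} or \ref{G2} was applied to $x$ and $M$, go to $x_c$ by the edge or the two-edge path so created, and follow the stem of $x_c$.
\item If \ref{G3} was applied, go to $x'_p$ and follow $P_c(x'_p)$.
\end{itemize}
By induction, the length of the route is at most the budget of $M$. The $k-m$ routes whose labels have budget $h+1$ are called \emph{long}. The other $m$ routes, including the stem, are \emph{short} and have length at most $h$.

A route $P_c(v)$ with $c\ne p$ has three parts. The \emph{descent} is a possibly empty path of colour $p$ in which each vertex is the parent of the next. The \emph{bridge} is a single edge from colour $p$ to colour $c$. The \emph{ascent} is the stem of a vertex of colour $c$. This also holds in case \ref{G2}, whichever of the colours $p,c$ the junction received. We regard the stem of $v$ as consisting of an ascent only.

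\begin{lem}\label{lem:routes}
Let $v$ be a vertex of colour $p$ in a block $B$.
\begin{enumerate}[label=(\alph*)]
\item\label{r:disj} The $k$ routes of $v$ are pairwise edge-disjoint.
\item\label{r:tree} If $w\ne z$ lies on $P_c(v)$, then the part of $P_c(v)$ from $w$ onwards is $P_c(w)$. Thus the routes of colour $c$ form a tree directed towards $z$.
\item\label{r:root} Every route $P_c(v)$ reaches the root of $B$ of colour $c$ using only edges of $B$, with the single exception of the route from a junction $v$ through its second parent.
\item\label{r:mirror} Suppose that $c\ne p$, and that $w$ is a vertex of colour $c$ on $P_c(v)$ with $\dep(w)\ge\dep(v)$. Then $w$ has a route of colour $p$, and it begins by retracing $P_c(v)$ from $w$ back to $v$.
\end{enumerate}
\end{lem}
\begin{proof}
The vertices of colour $p$ and $z$, together with their parent edges, form a tree. The non-empty descents of $v$ enter different branches below $v$ in this tree, and the stem lies above $v$. Bridges and ascents of different routes are distinguished by their colours. This gives~\ref{r:disj}. Parts~\ref{r:tree} and~\ref{r:root} follow from the definition, since the leading label of a junction is the label for which it was created.

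For~\ref{r:mirror}, note that the route of a junction through its second parent contains no such $w$. Any other route, with label $M$, descends through vertices $v=x^0_p,\dots,x^t_p$, crosses to $x^t_c$, and ascends through $x^t_c,\dots,x^0_c$. If $w=x^i_c$, then the route of $w$ with label $M$ makes the same trip in reverse. Otherwise $w$ is a junction between $x_p^t$ and $x_c^t$, and its route of colour $p$ goes to $x^t_p$ and then up through $v$.
\end{proof}

The next lemma controls how the routes of two vertices interact.

\begin{lem}\label{lem:overlap}
Let $u\ne v$ be vertices other than $z$ with $\dep(u)\le\dep(v)$, and let $p$ be the colour of $u$. If $P_a(u)$ and $P_b(v)$ share an edge and $a\ne b$, then $b=p$ and $P_p(v)$ passes through $u$.
\end{lem}
\begin{proof}
Let $e$ be the common edge, and let $q$ be the colour of $v$. The edge $e$ cannot lie in both ascents, since $a\ne b$. It cannot lie in both descents either: then $p=q$, and both routes would belong to the label for which $e$ was created.

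Suppose that $e$ lies in the descent of $P_a(u)$ and the ascent of $P_b(v)$. Then $b=p$, and this ascent continues through $u$. If $e$ is the bridge of both routes, then $\{p,a\}=\{q,b\}$, so $b=p$. The ascent of $P_b(v)$ then starts where the descent of $P_a(u)$ ends, and again it passes through $u$.

The remaining possibility is that $e$ lies in the ascent of $P_a(u)$ and the descent of $P_b(v)$. Then $a=q$, and $P_q(u)$ passes through $v$ after $e$. As $\dep(v)\ge\dep(u)$, this route is not the stem of $u$, so $q\ne p$. By Lemma~\ref{lem:routes}\ref{r:mirror}, the route $P_p(v)$ contains both $e$ and $u$. Now Lemma~\ref{lem:routes}\ref{r:disj} gives $b=p$.
\end{proof}

\subsection{Distances after failures}

Let $F$ be a set of at most $s$ edges. A walk is \emph{hit} if it contains an edge of $F$, and \emph{intact} otherwise. Every vertex other than $z$ has an intact route, so its distance from $z$ in $G_0-F$ is at most $h+1\le D$.

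We shall use the following observation several times. Suppose that intact walks from $u$ to $z$ and from $v$ to $z$, each of length at most $h+1$, share a vertex other than $z$. Then $u$ and $v$ are joined by an intact walk of length at most $2h$.

\begin{prop}\label{prop:even}
If $D$ is even, then $G_0-F$ has diameter at most $D$.
\end{prop}
\begin{proof}
Suppose that $u$ and $v$ are at distance more than $2h$ in $G_0-F$. We may assume that, in this graph, $u$ is at distance $h+1$ from $z$ and $v$ is at distance at least $h$ from $z$. All $m=s$ short routes of $u$ are hit. So each of them contains exactly one edge of $F$, and $F$ has no other edges. Let $p$ be the colour of $u$, let $B$ be its block, and let $P_c(u)$ be its long route, which is intact.

Let $Q$ be any shortest path from $v$ to $z$ in $G_0$. Its length is at most $h-1$, so it is hit. Let $e$ be its first edge in $F$, and let $P$ be the route of $u$ containing $e$. If $P$ and $Q$ traverse $e$ in the same direction, then their parts before $e$ form an intact $u$--$v$ walk of length less than $2h$, a contradiction. Hence $P$ traverses $e$ in the direction of increasing depth. It follows that
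\begin{equation}\label{eq:upper}
\text{the upper end of $e$ has colour $p$, belongs to $B$, and has depth at least $\dep(u)$.}
\end{equation}

Apply this to the stem of $v$. We find that $v$ has colour $p$ and that $\dep(v)>\dep(u)$. Suppose that the stem visits a junction before traversing $e$, possibly $v$ itself. Then we could switch there to the second parent and follow its stem. This would give a shortest path on which no vertex after the junction has colour $p$, contradicting~\eqref{eq:upper} for that path. So there is no such junction. In particular, $v$ belongs to $B$ and is not a root.

Having the same block and the same colour as $u$, the vertex $v$ has a route $P_c(v)$. Since $c\ne p$, Lemma~\ref{lem:overlap} shows that it shares no edge with a short route of $u$, so it is intact. By Lemma~\ref{lem:routes}\ref{r:root}, it meets $P_c(u)$ at a root of $B$. This is a contradiction.
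\end{proof}

\begin{prop}\label{prop:odd}
If $D$ is odd, then $G_0-F$ has diameter at most $D$.
\end{prop}
\begin{proof}
Suppose that $u$ and $v$ are at distance more than $2h+1$ in $G_0-F$. Then both are at distance $h+1$ from $z$ in this graph, so all their short routes are hit. Assume that $\dep(u)\le\dep(v)$, and let $p$ be the colour of $u$. Write $R=P_p(v)$ if this route exists. Let $\cR$ be the family of all short routes of $u$ and $v$ other than $R$.

\begin{claim}\label{cl:count}
The number $s$ is odd, and $R$ is a short route passing through $u$. Every edge of $F$ lies on a route in $\cR$. For each colour, the routes of that colour in $\cR$ together contain exactly as many edges of $F$ as there are such routes.
\end{claim}
\begin{proof}
By Lemmas~\ref{lem:routes}\ref{r:disj} and~\ref{lem:overlap}, members of $\cR$ of different colours are edge-disjoint. If $P_c(u)$ and $P_c(v)$ are both short, then together they contain at least two edges of $F$. Indeed, by Lemma~\ref{lem:routes}\ref{r:tree} their symmetric difference is a $u$--$v$ path of length at most $2h$. So some edge of $F$ lies on exactly one of the two routes, and the other route is hit as well.

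Thus $s\ge|F|\ge|\cR|\ge2m-1=2\lfloor s/2\rfloor+1$. Hence $s$ is odd and equality holds throughout; in particular, $R$ exists and is short. If $R$ shared no edge with a short route of $u$ of another colour, we could include it in the count and obtain $|F|\ge2m$. So it does share such an edge, and by Lemma~\ref{lem:overlap} it passes through $u$.
\end{proof}

As $s$ is odd, there are $2m=k$ colours. Every vertex other than $z$ has a route of each colour, and $m$ of these routes are long. Let $B$ be the block to which the first edge of $R$ belongs. Either $v$ belongs to $B$, or $v$ is a junction attached to $B$. We distinguish three cases.

\medskip
\noindent\textbf{Case 1: $u$ and $v$ both belong to $B$.}
The routes of colour $p$ of both vertices are short. Only $2m-1$ other colours exist, so there is a colour $c$ for which $P_c(u)$ and $P_c(v)$ are both long. By Lemmas~\ref{lem:routes}\ref{r:disj} and~\ref{lem:overlap}, they share no edge with a member of $\cR$, so they are intact. They meet at a root of $B$, a contradiction.

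\medskip
\noindent\textbf{Case 2: $u$ belongs to $B$, and $v$ is a junction attached to $B$.}
Let $B^*$ be the block of $v$, let $q$ be its colour, and let $M$ be its leading label. Then $p\in\{q,M(q)\}$. Let $K$ be the side of $B^*$ containing $B$. All routes of $u$ lie in $K$.

Since $m\ge2$, the vertex $u$ has a long route $P_c(u)$ with $c\notin\{q,M(q)\}$. If $P_c(v)$ is short, then by~\eqref{eq:sides} it uses only edges of $B^*$ and of the other side. So no member of $\cR$ of colour $c$ has an edge in $K$. Together with Lemma~\ref{lem:overlap}, this shows that $P_c(u)$ is intact.

Let $w$ be the root of $B^*$ on side $K$ whose upper neighbours have colours $c$ and $M(c)$. By~\eqref{eq:sides}, the route of $v$ with the colour of $w$ is long. Follow this route to $w$, and then follow $P_c(w)$, which goes to an upper neighbour of $w$ and then along its stem. The resulting walk has length at most $h+1$.

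Up to $w$, the walk uses edges of $B^*$ on a long route of $v$, and these lie on no member of $\cR$. The edges of $P_c(w)$ lie in $K$ and have no end of colour $p$ or $q$. So they belong to no descent or bridge of a route of $u$ or $v$, and they can belong to an ascent only if it has colour $c$. Therefore the whole walk is intact. It meets $P_c(u)$ at a root of $B$, a contradiction.

\medskip
\noindent\textbf{Case 3: $u$ does not belong to $B$.}
The route $R$ uses edges of $B$ until it reaches the root $w\ne v$ of $B$ of colour $p$. Any interior vertex of this segment that does not belong to $B$ is a junction deeper than $v$. Hence $u$ comes after $w$ on $R$. It follows that $w$ is a junction, and that all routes of $u$ lie in the side $K$ of $B$ containing $w$. The segment of $R$ from $v$ to $w$ therefore shares no edge with a member of $\cR$, so it is intact.

Let $b$ be the colour of the second parent of $w$. The root of $B$ of colour $b$ lies on the side other than $K$. We claim that $P_b(v)$ has no edge in $K$. If $v$ belongs to $B$, this follows from Lemma~\ref{lem:routes}\ref{r:root}, as $v\ne w$. Suppose instead that $v$ is attached to $B$. Then $P_b(v)$, after possibly using edges of the block of $v$, enters one of the two sides of that block. One side has no edge in common with $K$. In the other, the route ascends through $B$ to its root of colour $b$, and so it again avoids the edges of $K$.

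Follow $R$ from $v$ to $w$, and then follow $P_b(w)$. This walk has the same length as $R$, which is at most $h$, so it is hit. Let $e$ be its first edge in $F$. Then $e$ lies on $P_b(w)$, and hence in $K$.

If $e$ is the bridge of $P_b(w)$, then it can lie only on routes of colour $p$ or $b$; the only member of $\cR$ of colour $p$ is a stem, and has no bridge. Otherwise $e$ is a parent edge of colour $b$. It is then in no descent of $u$, since $u$ has colour $p$, and in no descent of $v$, since those have no edges in $K$. In both cases $e$ lies on a member of $\cR$ of colour $b$, which must be $P_b(u)$.

The routes $P_b(u)$ and $P_b(v)$ are edge-disjoint, so by Claim~\ref{cl:count} the edge $e$ is the only edge of $F$ on $P_b(u)$. By Lemma~\ref{lem:routes}\ref{r:tree}, $P_b(u)$ and $P_b(w)$ traverse $e$ in the same direction. Stopping just before $e$, we obtain an intact $u$--$v$ walk of length less than $2h$. This final contradiction completes the proof.
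\end{proof}

\subsection{The last level}

If $\rho<h$, put $G_1=G_0$. Suppose now that $\rho=h$, so that $D$ is odd, $m=\mu$ and $r=h-1$. We obtain $G_1$ by modifying $G_0$ at every row $x$ of depth $h-1$.

Delete the edges that \ref{G1} created at $x$ for the $k-m$ labels of budget $h+1$. A descent into $x$ continues with the leading label of $x$. So a deleted edge occurs in a route only as the first edge of a long route starting in $x$, and such a route has length $h$ in $G_0$.

Identify $C$ with $\mathbb Z_{2m}$ so that the leading label of $x$ is $c\mapsto c+m$. Add a \emph{new} vertex $w_i$, adjacent to $\{x_c:c\in I_i\}$, for every $i\in\mathbb Z_{2m}$ if $s$ is odd, and for every $i\in\mathbb Z_{2m}\setminus\{0,m\}$ if $s$ is even. In both cases there are $2(k-m)$ new vertices, and each $x_c$ is adjacent to $k-m$ of them. Place a copy of $K_{k-m,k-m}$ on the new vertices. All vertices other than $z$ again have degree $k$.

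\begin{prop}\label{prop:last}
The graph $G_1$ is a $(d,D,s)$-network.
\end{prop}
\begin{proof}
All depths are at most $\rho$, so the diameter is at most $2\rho\le d$. By Propositions~\ref{prop:even} and~\ref{prop:odd}, it remains to consider failures when $\rho=h$.

We first supply the missing routes. For $x_c$ in a modified row, apply Lemma~\ref{lem:intervals}(a) to the $m$ colours that are not colours of its short routes. If a new neighbour $w_i$ has representative $c'$, then $x_cw_ix_{c'}$ followed by the stem of $x_{c'}$ is a long route of $x_c$.

A new vertex $w_i$ gets a short route of colour $c$ for each $c\in I_i$, namely the edge $w_ix_c$ followed by a stem. By Lemma~\ref{lem:intervals}(b), its new neighbours $w_\ell$ have distinct representatives $c\in I_\ell\setminus I_i$. Each gives a long route of colour $c$, namely $w_iw_\ell x_c$ followed by a stem.

Thus every vertex other than $z$ has $k$ edge-disjoint routes of length at most $h+1$, and its $m$ short routes have length at most $h$. Let $|F|\le s$, and suppose that $u$ and $v$ are at distance more than $2h+1$ in $G_1-F$, where $\dep(u)\le\dep(v)$. As before, both are at distance $h+1$ from $z$ in $G_1-F$, and all their short routes are hit.

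Suppose that neither vertex is new. Their short routes are unchanged, so Claim~\ref{cl:count} holds, and in particular $F$ contains no new edge. Case~3 of Proposition~\ref{prop:odd} uses only short routes and applies as it stands. Cases~1 and~2 give two walks to $z$ in $G_0$ that avoid $F$ and meet before $z$. If one of them uses a deleted edge, then that is its first edge and the walk has length $h$. Since $s$ is odd, the ends of this edge have a common new neighbour. The detour through it gives an intact walk of length $h+1$, so we reach the same contradiction.

If both vertices are new, then their short routes of different colours are edge-disjoint. The count in Claim~\ref{cl:count} gives $|F|\ge2m>s$, which is impossible.

Finally, suppose that only $v$ is new. Let $p$ be the colour of $u$, and let $B$ be the block of the row to which $v$ was added. Apart from new edges, the routes of $v$ are stems. So $P_b(v)$ can share an edge with an unchanged route $P_a(u)$, where $a\ne b$, only in the descent of $P_a(u)$. In that case $b=p$, the route $P_p(v)$ passes through $u$, and $\dep(u)\le h-2$. Thus Claim~\ref{cl:count} holds with the same proof. That proof also shows that such an overlap occurs, so all routes of $u$ are unchanged. Every route $P_c(v)$ reaches the root of $B$ of colour $c$ using only new edges and edges of $B$. Hence the argument of Case~1 applies if $u$ belongs to $B$, and the argument of Case~3 applies otherwise.
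\end{proof}

\subsection{Counting the edges}

\begin{proof}[Proof of the upper bound]
Let $D\ge4$. Run the discharging procedure of Lemma~\ref{lem:core} on $G_1$ with $Z=\{z\}$. Every vertex other than $z$ starts with charge $1$, and every new vertex sends $1/m=y(h,h)$ to each upper neighbour.

We check by downward induction that a vertex in a row of type $(j,\beta)$ sends exactly $y(j,\beta)$ to each upper neighbour. A label of budget $t$ contributes exactly $y(j+1,t-1)$ to its charge. In cases \ref{G2} and \ref{G3} this is the induction hypothesis. If $\rho=h$, $j=h-1$ and $t=h+1$, the contribution is the charge $1/m$ from one new neighbour. In all other cases the contribution and $y(j+1,t-1)$ are both zero. So the total charge is $A_j+y(j+1,\beta-1)$. The vertex has two upper neighbours if $\beta=j$ and one otherwise, in agreement with~\eqref{eq:rec}.

Hence every edge at $z$ carries exactly $N$. If $G_1$ has $n_1$ vertices besides $z$, then $\deg(z)=n_1/N$, and so $e(G_1)=\gamma n_1$.

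Choose the number of copies in the definition of $G_0$ so that $n-O(1)\le n_1+1\le n$. Add the remaining $O(1)$ vertices, joining each to $z$ and to $s$ neighbours of $z$ in $G_1$. The diameter is still at most $d$. After at most $s$ failures, an added vertex $x$ is within distance $2\le h$ of $z$, and every vertex is within distance $h+1$ of $z$. This suffices if $D$ is odd. It also suffices if $xz$ has not failed, since $h+2\le D$. If $D$ is even and $xz$ has failed, then at most $s-1$ edges of $G_1$ have failed, and every vertex is within distance $h$ of $z$. We have obtained a $(d,D,s)$-network with $\gamma n+O(1)$ edges.

Finally, let $D=3$, so that $\gamma=(k+m)/2$. Take a clique $Z$ of size $m$. Join it completely to a graph on $n-m$ vertices in which all degrees are $k-m$, except possibly for one that is $k-m+1$. The result has $\gamma n+O(1)$ edges and diameter at most $2$. For large $n$, each vertex of $Z$ is joined to every other vertex by $k$ edge-disjoint paths of length at most $2$, one of which survives any $s$ failures. Since $2m>s$, of any two vertices outside $Z$ at least one keeps an edge to $Z$. So the diameter remains at most $3$.
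\end{proof}

\section{Concluding Remarks}

We have determined the leading term of $f(n;d,D,s)$ for every $s\ge2$ and all $d$ and $D$. The exact value for large $n$ is not determined here. A natural first step would be to reduce the error in the lower bound to $O(1)$. This would require showing that an unbounded number of vertices of large degree gives no advantage.

The analogue of Problem~\ref{prob:main} for vertex failures is not settled by our construction, which relies on the single vertex $z$. The lower bound in Theorem~\ref{thm:main} does hold in that setting. In the proof of~\eqref{eq:far}, one deletes the other ends of the chosen edges instead of the edges themselves; this is allowed because far vertices are not adjacent.

The lower bound with $d=D$ also applies to graphs in which any two vertices are joined by $s+1$ edge-disjoint, or internally vertex-disjoint, paths of length at most $D$. The latter is the property studied in~\cite{FGP}. It would be interesting to know for which parameters these stronger requirements change the constant $\gamma$.

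\end{document}
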